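\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Spherical symmetry of static stars]{Spherical symmetry of stiff static stars in every dimension}
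\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fluid ball conjecture, which asserts that an isolated static star is spherically symmetric. We prove it in every space dimension $n\ge3$ for equations of state obeying one first order inequality. For increasing density, the inequality says that the adiabatic index is at least $\frac{2n}{n+2}(1+p/\rho)^2$. In particular, every static incompressible star is an interior Schwarzschild solution. The main tool is the Riccati inequality of sub-static geometry, which we show to hold for the maximal gradient of the lapse on its level sets. We also obtain a form of the Buchdahl--Andr\'easson bound that requires no symmetry. For arbitrary equations of state the conjecture remains open when $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape of a star at rest in general relativity. We consider solutions to $\Ric_{\hat g}-\frac12S_{\hat g}\hat g=T$ of the form
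\[
\hat M=\R\times M,\qquad \hat g=-u^2\,\di\tau\otimes\di\tau+g,
\]
where $(M^n,g)$ is Riemannian, $n\ge3$, and the lapse $u$ is a positive function on $M$. If $T$ describes a perfect fluid with density $\rho$ and pressure $p$, the field equations read
\begin{equation}\label{eq_fluid}
Q:=\Ric-\frac{\Hess u}{u}+\frac{\Delta u}{u}\,g=(\rho+p)\,g,\qquad S=2\rho,
\end{equation}
where $\Ric$ and $S$ are the Ricci and scalar curvature of $g$. For ordinary matter $Q\ge0$, so that $(M,g,u)$ is sub-static.

\begin{definition}\label{def_star}
A \emph{static star} is a solution $(M^n,g,u)$ to \eqref{eq_fluid} with the following properties.
\begin{itemize}
\item[(a)] $(M,g)$ is connected, complete and without boundary. The complement of a compact set is diffeomorphic to the exterior of a ball in $\R^n$, and there, for some constant $m$,
\begin{equation}\label{eq_af}
g_{ij}=\Big(1+\frac{2m}{(n-2)|x|^{n-2}}\Big)\delta_{ij}+o_2(|x|^{2-n}),\qquad u=1-\frac{m}{|x|^{n-2}}+o_2(|x|^{2-n}).
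\end{equation}
\item[(b)] The pressure $p\ge0$ is continuous, and $\Omega=\{p>0\}$ is non-empty and relatively compact. Outside of $\Omega$ we have $\rho=0$. In $\Omega$ we have $\rho=\varrho(p)$, where the \emph{equation of state} $\varrho:(0,\infty)\to(0,\infty)$ is smooth, and bounded near $0$.
\item[(c)] The surface $\Sigma=\partial\Omega$ is a $C^2$ hypersurface. Both $g$ and $u$ are of class $C^{1,1}$, and they are smooth on $M\setminus\Sigma$, where \eqref{eq_fluid} holds. Moreover, $u$ is $C^2$ up to $\Sigma$ from either side.
\item[(d)] $u$ is constant on $\Sigma$.
\end{itemize}
\end{definition}

\begin{remark}
Item (c) is the usual junction condition, and allows the density to jump at the surface. Item (d) is automatic if $\Omega$ is connected, see Lemma \ref{lem_basic}. Nothing is assumed on the topology of $\Omega$.
\end{remark}

In Newtonian gravity static stars are round, by work of Lichtenstein \cite{lich} and by the moving plane method \cite{gnn}. The relativistic counterpart, which appears in Yau's list of problems \cite{yau}, is the following:
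\begin{quote}
\textit{(Fluid Ball Conjecture) A static star is spherically symmetric.}
\end{quote}
The problem has a long history in dimension $n=3$. K\"unzle \cite{kunzle} treated the case where $|\nabla u|$ is a function of $u$, and Lindblom \cite{lind80} the conformally flat case. Masood-ul-Alam \cite{mas87,mas88} introduced the strategy of applying the positive mass theorem to a metric $\psi(u)^4g$. Following it, Lindblom \cite{lind88} proved the conjecture for constant density. Beig and Simon \cite{beigsimon}, and then Lindblom and Masood-ul-Alam \cite{lindmas}, reached the equations of state that obey a second order differential inequality. Finally, Masood-ul-Alam \cite{mas07} treated all non-decreasing equations of state.

The uniqueness theorem for static vacuum black holes \cite{bunting} has long been extended to higher dimensions \cite{gis}. For stars with $n\ge4$, in contrast, the results we know of impose conditions on the Weyl tensor, see for instance \cite{leandro}. To our knowledge the conjecture was open there even for constant density. We prove:

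\begin{theoremletter}\label{thm_main}
Let $(M^n,g,u)$, $n\ge3$, be a static star. Assume that
\begin{equation}\label{eq_stiff}
p\,(\rho+p)\,\varrho'(p)\le\frac{n+2}{2n}\,\rho^2
\end{equation}
in $\Omega$, or just at those points of $\Omega$ where
\begin{equation}\label{eq_heavy}
\frac p\rho>\frac{n-2}{2n}\cdot\frac{1-u}{u}.
\end{equation}
Then the star is spherically symmetric. More precisely, $M$ can be identified with $\R^n$ in such a way that $u$ is a strictly increasing function of $|x|$ and $g$ is a radial multiple of the Euclidean metric.
\end{theoremletter}

Constant densities satisfy \eqref{eq_stiff} at all pressures, so the incompressible case is settled completely:

\begin{corollary}\label{coro_const}
Every static star of constant density $\rho$ and dimension $n\ge3$ is an interior Schwarzschild solution. That is, $\Omega$ is a geodesic ball in the sphere of curvature $\frac{2\rho}{n(n-1)}$, and its complement is a Schwarzschild--Tangherlini exterior. The area radius $R$ of $\Sigma$ satisfies
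\[
\frac{2m}{R^{n-2}}<\frac{4(n-1)}{n^2}.
\]
\end{corollary}

We comment on the scope of the theorem.
\begin{itemize}
\item Where $\varrho'>0$, inequality \eqref{eq_stiff} is a lower bound for the adiabatic index:
\[
\gamma:=\frac{\rho+p}{p\,\varrho'(p)}\ge\frac{2n}{n+2}\Big(1+\frac p\rho\Big)^2 .
\]
The number $\frac{2n}{n+2}$ is the exponent below which Newtonian polytropes of finite radius cease to exist.
\item No lower bound on $\varrho'$ and no condition on $\varrho''$ is needed. For $n=3$ and non-decreasing $\varrho$ the conclusion is contained in \cite{mas07}, so in this dimension only the non-monotone case is new.
\item We do not prove the conjecture for all equations of state. For $n\ge4$ it remains open when the core of the star violates \eqref{eq_stiff}, as happens for polytropes at very high central pressure. See Remark \ref{rem_limit}.
\end{itemize}

Our starting point is the work of Colombo, Freitas, Mari and Rigoli \cite{cfmr} on sub-static spaces. They use the tensor $Q$ in two ways. Following Borghini and Fogagnolo \cite{borgfog} and Wylie \cite{wylie}, they view it as a weighted Ricci tensor of the optical metric $u^{-2}g$, which gives a Riccati inequality along optical geodesics. They also extend the divergence identities of Robinson \cite{robinson} and Shen \cite{shen} to any dimension, with $Q$ as a source term. We combine the two: the identity implies that the function
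\[
w(t)=\max_{\{u=t\}}|\nabla u|^2
\]
obeys the optical Riccati inequality. No derivative of the density appears in this inequality.

The conformal factor $\psi$, its differential equation and the role of its convexity are taken from \cite{mas88,lindmas}. There the equation is built on a spherical reference star, which must first be shown to dominate $|\nabla u|$, while \cite{mas07} uses weighted averages over the level sets. We build it on $w$, so that domination holds by definition. The difficulty is then to prevent $\psi$ from vanishing. This is done by a monotonicity formula (Lemma \ref{lem_defect}), valid for every equation of state.

Our second result needs neither isotropy nor an equation of state. For a general static source, let $\rho=S/2$ be the energy density and $P$ the sum of the principal pressures, so that
\begin{equation}\label{eq_general}
\Delta u=\frac{(n-2)\rho+P}{n-1}\,u .
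\end{equation}
With $\omega_{n-1}=|\mathbb S^{n-1}|$, the capacity of a compact set $K\subset M$ is
\[
\Capa(K)=\frac1{(n-2)\omega_{n-1}}\inf\Big\{\int_M|\nabla\varphi|^2:\ \varphi\in\Lip_c(M),\ \varphi=1\text{ on }K\Big\}.
\]

\begin{theoremletter}\label{thm_buch}
Let $(M^n,g,u)$ satisfy item (a) of Definition \ref{def_star}, with $g,u$ of class $C^{1,1}$, and smooth and vacuum outside of a compact set $K$. If $\rho\ge0$ and $-(n-2)\rho\le P\le\theta\rho$ almost everywhere, for a constant $\theta>0$, then
\[
m\le\frac{2\theta}{n-2+2\theta}\,\Capa(K).
\]
\end{theoremletter}

For a spherical body of area radius $R$ in dimension $3$, this reads $2m/R\le1-(1+2\theta)^{-2}$. It is the sharp bound of Andr\'easson \cite{andreasson}, and for $\theta=1$ the constant is Buchdahl's $8/9$ \cite{buchdahl}. We have not found the statement without symmetry in the literature.

\medskip

Section 2 collects elementary facts, examples, and the form of the positive mass theorem that we use. Section 3 establishes the Riccati inequality, and Section 4 constructs the conformal factor. Theorem \ref{thm_main} and its corollary are proved in Section 5, and Theorem \ref{thm_buch} in Section 6.

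\section{Preliminaries}

Throughout, we set
\[
k=\frac{2(n-1)}{n-2},\qquad W=|\nabla u|^2 .
\]
For a star, $u_c=\min_Mu$ is the central value of the lapse and $u_s$ is its value on $\Sigma$. The trace of \eqref{eq_fluid} is \eqref{eq_general} with $P=np$. Hence $\Delta u\ge0$, with strict inequality in $\Omega$.

\begin{lemma}\label{lem_basic}
Let $(M,g,u)$ be a static star.
\begin{itemize}
\item[(i)] We have $u<1$, $\Omega=\{u<u_s\}$, $\Sigma=\{u=u_s\}$, and $\nabla u\neq0$ on $\Sigma$.
\item[(ii)] There are bounded functions $\rho(t),p(t),f(t)$ on $[u_c,1)$, smooth for $t\ne u_s$ and vanishing for $t>u_s$, such that $\rho=\rho(u)$, $p=p(u)$ and $\Delta u=f(u)$ on $M\setminus\Sigma$. The function $p$ is Lipschitz, and
\begin{equation}\label{eq_euler}
p'=-\frac{\rho+p}{t},\qquad \frac ft=\frac{2\rho}{k}+\frac{n}{n-1}\,p .
\end{equation}
\item[(iii)] For $t\le u_s$ the set $\{u=t\}$ has measure zero, and $\{u>u_c\}$ is connected.
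\end{itemize}
\end{lemma}

\begin{proof}
The contracted Bianchi identity gives $\diver(uQ)=\frac u2\,\di S$, that is, $u\,\di p=-(\rho+p)\,\di u$. Let $\eta$ be a primitive of $1/(\varrho(p)+p)$. Then $\eta(p)+\ln u$ is constant on each component of $\Omega$. Approaching $\Sigma$, we see that $\eta(0^+)$ is finite and that $u$ is constant on the boundary of each component. If we normalize $\eta(0^+)=0$, item (d) gives $u=u_se^{-\eta(p)}<u_s$ in $\Omega$.

By Hopf's lemma $\nabla u\ne0$ on $\Sigma$, and by the maximum principle $u<1$. On a relatively compact component of $M\setminus\overline\Omega$ the harmonic function $u$ would be constant, contradicting $\nabla u\neq0$ on $\Sigma$. On the remaining component $u>u_s$. This proves (i) and (ii).

Since $\Hess u=0$ almost everywhere on a level set while $\Delta u>0$ in $\Omega$, the level sets in $\Omega$ have measure zero; so does $\Sigma$. Finally, by the maximum principle no component of $\{u>u_c\}$ is relatively compact, and $M$ has only one end.
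\end{proof}

The hypothesis of Theorem \ref{thm_main} is best expressed through the function
\[
G(t)=t\Big(1+\frac{2n}{n-2}\,\frac{p}{\rho}\Big),\qquad t\in[u_c,u_s).
\]
By \eqref{eq_euler},
\[
G'=\frac{2n}{n-2}\Big(\frac{p(\rho+p)\varrho'(p)}{\rho^2}-\frac{n+2}{2n}\Big).
\]
Moreover, \eqref{eq_heavy} means that $G(u)>1$. Therefore the hypothesis is equivalent to
\begin{equation}\label{eq_G}
G'\le0\qquad\text{on }\{G>1\}.
\end{equation}

\begin{example}[\textbf{Polytropes}]
If $p=C\rho^\Gamma$ with $\Gamma>\frac{2n}{n+2}$, then \eqref{eq_stiff} holds as long as $\frac p\rho\le\frac{n+2}{2n}\Gamma-1$.
\end{example}

\begin{example}[\textbf{Linear equations of state}]
If $p=c^2(\rho-\rho_0)$ with $\rho_0>0$, as in the bag model, then \eqref{eq_stiff} holds as long as $\frac p\rho\big(1+\frac p\rho\big)\le\frac{n+2}{2n}c^2$. The limit $c\to\infty$ is the incompressible fluid.
\end{example}

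We shall use the positive mass theorem in the following form.

\begin{theorem}\label{thm_pmt}
Let $(N^n,g)$, $n\ge3$, be a smooth, complete, connected manifold, diffeomorphic outside of a compact set to the exterior of a ball. Assume that $g_{ij}-\delta_{ij}=O_2(|x|^{-\beta})$ for some $\beta>\frac{n-2}2$, and that the scalar curvature is non-negative and integrable. Then the ADM mass is non-negative.
\end{theorem}

This is due to Schoen and Yau for $n\le7$ \cite{sy79,schoen} and to Witten for spin manifolds \cite{witten}. For general $n$, see Schoen and Yau \cite{sy22}, Lohkamp \cite{lohkamp}, and Brendle and Wang \cite{brendlewang}.

Our metrics are only $C^{1,1}$. Much rougher metrics can be handled \cite{miao,hafemann}, but we include the short standard reduction. Define
\[
\mathcal E(g)=\inf\Big\{\int_M\big(2k|\nabla\chi|^2+S\chi^2\big):\ \chi-1\in\Lip_c(M)\Big\}.
\]

\begin{lemma}\label{lem_pmt}
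Let $g$ be a complete $C^{1,1}$ metric with the expansion in \eqref{eq_af}, smooth and scalar flat outside of a compact set, and with $S\ge0$ almost everywhere. Then:
\begin{itemize}
\item[(i)] $\mathcal E(g)\le2(n-1)\omega_{n-1}\,m$;
\item[(ii)] if $m=0$, there is a $C^2$ isometry from $(M,g)$ onto Euclidean space.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $q>n$ and a compact set whose interior contains all points where $g$ is not smooth or not scalar flat. Consider metrics $g'$ that agree with $g$ outside of this set and are close to $g$ in $W^{2,q}$. The negative part of $S_{g'}$ is small in $L^{n/2}$. By Sobolev's inequality, $\mathcal E(g')$ is therefore attained by a unique function $\chi>0$ tending to $1$ at infinity, and it depends continuously on $g'$.

If $g'$ is smooth, $\chi^{4/(n-2)}g'$ is scalar flat and has mass $m-\mathcal E(g')/(2(n-1)\omega_{n-1})$. By Theorem \ref{thm_pmt} and approximation,
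\[
\mathcal E(g')\le2(n-1)\omega_{n-1}\,m
\]
for all such $g'$, smooth or not. This proves (i).

If $m=0$, then $\mathcal E(g)\le0$ and $S\ge0$ force $\chi\equiv1$ and $S=0$. For a smooth, compactly supported symmetric $2$-tensor $b$, the scalar curvature of $g+\eps b$ is then $O(\eps)$, whence
\[
0\ge\mathcal E(g+\eps b)=\int_MS_{g+\eps b}\,\di v_{g+\eps b}+O(\eps^2)=-\eps\int_M\langle\Ric,b\rangle+O(\eps^2).
\]
Thus $\Ric=0$. In harmonic coordinates, which are of class $W^{3,q}\subset C^2$, the metric is smooth \cite{deturck}. Its asymptotic volume ratio is $1$, so it is Euclidean by the Bishop--Gromov theorem.
\end{proof}

\section{A Riccati inequality for the maximal gradient}

In this section and in the next one, $(M,g,u)$ is a static star. We rely on the following identity from \cite[Section 4]{cfmr}, which is Bochner's formula with $\Ric$ expressed in terms of $Q$:
\begin{equation}\label{eq_shen}
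\frac u2\diver\Big(\frac{\nabla W}{u}\Big)=|\Hess u|^2+Q(\nabla u,\nabla u)+u\Big\langle\nabla u,\nabla\frac{\Delta u}{u}\Big\rangle\qquad\text{on }M\setminus\Sigma .
\end{equation}
Where $\nabla u\ne0$, let $\nu=\nabla u/|\nabla u|$ and let $H=\diver\nu$ be the mean curvature of the level sets, so that
\begin{equation}\label{eq_H}
\Hess u(\nu,\nu)=\Delta u-H|\nabla u| .
\end{equation}
By item (c) of Definition \ref{def_star}, $H$ is continuous across $\Sigma$: both one-sided limits equal the mean curvature of $\Sigma$. For $t\in(u_c,1)$ the level set $\{u=t\}$ is compact, and we define
\[
w(t)=\max_{\{u=t\}}W,\qquad h(t)=f(t)-\frac{w'(t)}2 .
\]

\begin{proposition}\label{prop_riccati}
The function $w$ is positive and locally Lipschitz on $(u_c,1)$. It tends to $0$ as $t\to1$, and $w(t)\le C(t-u_c)$ for some constant $C$. The function $h$ has locally bounded variation, and there is a non-negative Radon measure $\sigma$ on $(u_c,1)$ such that
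\begin{equation}\label{eq_riccati}
h'=\frac hw\Big(f-\frac n{n-1}h\Big)+\frac ht-(\rho+p)-\sigma
\end{equation}
in the sense of distributions.
\end{proposition}

\begin{proof}
\textbf{Step 1}: first bounds.

If $w(t)=0$, the vector field equal to $\nabla u$ on $\{u<t\}$ and to zero elsewhere is Lipschitz with compact support. Then $\int_{\{u<t\}}\Delta u=0$, which is impossible because $\Delta u>0$ in $\Omega$. The limit at $t=1$ follows from \eqref{eq_af}. Since $\Hess u$ is bounded and $u\ge u_c$, Taylor's formula along the geodesic with initial velocity $-\nabla u$ gives $W\le C(u-u_c)$.

\medskip
\noindent\textbf{Step 2}: a local representation of $w$.

Fix $t_1\in(u_c,1)$ and let $L=\{u=t_1,\ W\ge w(t_1)/2\}$. Near this compact set the vector field $\nabla u/W$ is Lipschitz. For $q\in L$ and $t$ close to $t_1$, follow its flow from $q$ to the level $\{u=t\}$, and call $F(t,q)$ and $J(t,q)$ the values of $W$ and of $H|\nabla u|$ at the point reached. Both functions are continuous, even if $t_1=u_s$. By \eqref{eq_H},
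\begin{equation}\label{eq_F}
\partial_tF=2f(t)-2J\qquad\text{for }t\ne u_s .
\end{equation}
Clearly $w(t)\ge\max_LF(t,\cdot)$. Hence, as $t\to t_1$, the maximum points of $W$ on $\{u=t\}$ accumulate only at maximum points of $W$ on $\{u=t_1\}$. For $t$ close to $t_1$ they therefore flow back into $L$, and
\[
w(t)=\max_{q\in L}F(t,q).
\]
It follows that $w$ is locally Lipschitz and $h$ is locally bounded. If $w$ is differentiable at $t\ne u_s$, then $h(t)=J(t,q)$ for every maximizer $q$.

\medskip
\noindent\textbf{Step 3}: the inequality away from the surface.

If $t_1\ne u_s$, then $\partial_t^2F$ is bounded, so $w$ is semiconvex near $t_1$. Thus $w$ is twice differentiable almost everywhere, and its distributional second derivative is not smaller than the pointwise one.

Let $t\neq u_s$ be a point of twice differentiability, and consider a point of $\{u=t\}$ where $W=w(t)$. The function $W-w(u)$ attains its maximum there, so
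\[
\nabla W=w'\nabla u,\qquad \Delta W\le w''w+w'f .
\]
In particular $\Hess u(\nu,\nu)=w'/2=f-h$. The tangential part of $\Hess u$ then has trace $h$, whence
\[
|\Hess u|^2\ge(f-h)^2+\frac{h^2}{n-1}.
\]
We insert these relations and $Q=(\rho+p)g$ into \eqref{eq_shen}. Since $w''/2=f'-h'$, we get
\[
w(f'-h')+(f-h)\Big(f-\frac wt\Big)\ge(f-h)^2+\frac{h^2}{n-1}+w\Big(\rho+p+f'-\frac ft\Big).
\]
The terms containing $f'$ cancel, and what remains is
\[
h'\le\mathcal R:=\frac hw\Big(f-\frac n{n-1}h\Big)+\frac ht-(\rho+p).
\]
The function $\mathcal R$ is locally bounded on $(u_c,1)$. By semiconvexity, $h-\int\mathcal R$ is non-increasing on each of the intervals $(u_c,u_s)$ and $(u_s,1)$.

\medskip
\noindent\textbf{Step 4}: crossing the surface.

Take $t_1=u_s$ in Step 2. Let $q_0$ maximize $F(u_s,\cdot)$, and let $q_t$ maximize $F(t,\cdot)$. Then
\[
F(t,q_t)-F(u_s,q_t)\ge F(t,q_0)-F(u_s,q_0),
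\]
which by \eqref{eq_F} means that
\[
\int_{u_s}^tJ(s,q_t)\,\di s\le\int_{u_s}^tJ(s,q_0)\,\di s .
\]
Divide by $t-u_s$, and let $t\to u_s$ from either side through points of differentiability of $w$. Since $J$ is uniformly continuous,
\[
h(u_s^+)\le J(u_s,q_0)\le h(u_s^-).
\]
Hence $h-\int\mathcal R$ is non-increasing on the whole of $(u_c,1)$, which is \eqref{eq_riccati}.
\end{proof}

\begin{remark}
Set $\lambda=h/(t\sqrt w)$, which is the value of $H/u$ at the maximum points, and change variable by $\di s=t\,\di t/\sqrt w$. Then \eqref{eq_riccati} becomes
\[
\frac{\di\lambda}{\di s}\le-\frac{\lambda^2}{n-1}-\frac{\rho+p}{t^2}.
\]
This is the inequality obtained in \cite[Section 3]{cfmr} along optical geodesics, with the term coming from $Q$ retained.
\end{remark}

In the vacuum region the inequality can be integrated. The outcome is a form of the classical gradient estimate for static potentials, compare \cite{robinson,agomaz}.

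\begin{lemma}\label{lem_vacuum}
For almost every $t\in(u_s,1)$ we have $h\ge\dfrac{k\,t\,w}{1-t^2}$.
\end{lemma}

\begin{proof}
On this interval $f=\rho=p=0$ and $h=-w'/2$, so \eqref{eq_riccati} gives
\[
w''-\frac{w'}{t}\ge\frac{n}{2(n-1)}\frac{(w')^2}{w}.
\]
As $1-\frac1k=\frac n{2(n-1)}$, the function $v=w^{1/k}$ satisfies $v''\ge v'/t$, that is, it is convex as a function of $t^2$. It tends to zero as $t\to1$, hence $v/(1-t^2)$ is non-increasing. Taking the logarithmic derivative gives the claim.
\end{proof}

\section{The conformal factor}

Let $\psi\in W^{2,\infty}_{\loc}((u_c,1))$ be the solution to the linear problem
\begin{equation}\label{eq_psi}
w\,\psi''+f\,\psi'=\frac\rho k\,\psi,\qquad \psi(t)=\frac{1+t}2\quad\text{for }t\ge u_s .
\end{equation}
It is of class $C^2$ for $t\neq u_s$. Where $\psi>0$ we put $y=\psi'/\psi$, so that
\begin{equation}\label{eq_y}
y'=-y^2+\frac1w\Big(\frac\rho k-fy\Big).
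\end{equation}
We also introduce the \emph{defect}
\[
D=k\,y^2w+\Big(2y-\frac1t\Big)h+p .
\]
For a spherical star, $D=0$ says that the level spheres of $u$ have the same relation between intrinsic and mean curvature, in the metric $\psi(u)^{4/(n-2)}g$, as Euclidean spheres. This motivates the definition, but will not be used.

\begin{lemma}\label{lem_defect}
On every interval where $\psi>0$, and for any equation of state,
\begin{equation}\label{eq_defect}
D'+\Big(2y+\frac n{n-1}\frac hw\Big)D=\Big(\frac1t-2y\Big)\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The functions $y,w,p$ are locally Lipschitz and $h$ has locally bounded variation, so the product rule applies. From \eqref{eq_y} and $w'=2(f-h)$,
\[
(ky^2w)'=-2ky^3w+2\rho y-2ky^2h .
\]
From \eqref{eq_y}, \eqref{eq_riccati} and the first identity in \eqref{eq_euler},
\begin{align*}
\Big[\Big(2y-\frac1t\Big)h+p\Big]'={}&-2y^2h+\frac{2yh}t-2y(\rho+p)+\Big(\frac1t-2y\Big)\sigma\\
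&+\frac hw\Big[\frac{2\rho}k-\frac ft-\frac n{n-1}\Big(2y-\frac1t\Big)h\Big].
\end{align*}
By the second identity in \eqref{eq_euler}, the last bracket equals $-\frac n{n-1}(D-ky^2w)$. Adding up,
\[
D'=-2y\big[D+(k-1)yh\big]-\frac n{n-1}\frac hw\big(D-ky^2w\big)+\Big(\frac1t-2y\Big)\sigma .
\]
The two multiples of $y^2h$ cancel, because $2(k-1)=\frac{nk}{n-1}$.
\end{proof}

On $[u_s,1)$ we have $y=1/(1+t)$. Let $(t_0,1)$, with $u_c\le t_0<u_s$, be the largest interval on which
\begin{equation}\label{eq_range}
\psi>0\qquad\text{and}\qquad 0<y<\frac1{2t}.
\end{equation}
Since $y$ is bounded there, $\psi$ is bounded below by a positive constant.

\begin{proposition}\label{prop_barrier}
We have $D\le0$ almost everywhere on $(t_0,1)$. Moreover, either $t_0=u_c$ or $y(t_0)=0$.
\end{proposition}

\begin{proof}
On $(u_s,1)$, Lemma \ref{lem_vacuum} gives
\[
D=\frac{1-t}{t(1+t)}\Big(\frac{k\,t\,w}{1-t^2}-h\Big)\le0 .
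\]
By \eqref{eq_defect} and \eqref{eq_range}, the product of $D$ with a positive integrating factor is non-decreasing on $(t_0,1)$. Hence $D\le0$ on the entire interval.

Suppose that $t_0>u_c$ and $y(t_0)\ne0$. By maximality $y(t_0)=1/(2t_0)$. As $h$ is bounded near $t_0$, the function $D$ tends to $ky^2w+p>0$ when $t\downarrow t_0$, a contradiction.
\end{proof}

The assumption on the equation of state enters only in the next step.

\begin{proposition}\label{prop_convex}
If \eqref{eq_G} holds, then $\psi$ is convex on $(t_0,1)$.
\end{proposition}

\begin{proof}
On $(t_0,u_s]$ define $Z=\frac1y-t$. Then $Z>t$ by \eqref{eq_range}, and $Z(u_s)=1$. By \eqref{eq_y} and \eqref{eq_euler}, for $t<u_s$,
\begin{equation}\label{eq_Z}
Z'=c\,(G-Z),\qquad \frac{\psi''}{\psi}=-y^2Z',\qquad\text{where}\quad c=\frac{\rho}{k\,y\,w}>0 .
\end{equation}
So it suffices to show that $Z\ge G$. By \eqref{eq_G}, there is $t_*\in[u_c,u_s]$ such that $G$ is non-increasing on $[u_c,t_*)$ and $G\le1$ on $[t_*,u_s)$.

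For $t>t_*$ we have $(Z-1)'\le-c\,(Z-1)$. Since $c$ is bounded near $u_s$ and $Z(u_s)=1$, it follows that $Z\ge1\ge G$ there.

For $t<t_*$ we have $(G-Z)'\le-c\,(G-Z)$. If $G-Z$ were positive at some $t_1\in(t_0,t_*)$, then
\begin{equation}\label{eq_blow}
(G-Z)(t)\ge(G-Z)(t_1)\exp\int_t^{t_1}c\qquad\text{for }t\in(t_0,t_1).
\end{equation}
Note that $G$ is bounded on $[u_c,t_1]$. If $t_0>u_c$, then $Z\to+\infty$ as $t\downarrow t_0$ by Proposition \ref{prop_barrier}, contradicting \eqref{eq_blow}. If $t_0=u_c$, then \eqref{eq_range} and Proposition \ref{prop_riccati} give, near $u_c$,
\[
c\ge\frac{2t\rho}{kw}\ge\frac{c_0}{t-u_c}\qquad\text{for some }c_0>0 .
\]
The right-hand side of \eqref{eq_blow} is then unbounded, whereas $G-Z<G$. This is again a contradiction.
\end{proof}

\section{Spherical symmetry}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\textbf{Step 1}: a metric of zero mass.

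If $t_0>u_c$, we redefine $\psi$ to be the constant $\psi(t_0)$ on $[u_c,t_0]$. If $t_0=u_c$, we extend $\psi$ to $u_c$ by continuity. By Propositions \ref{prop_barrier} and \ref{prop_convex}, in both cases $\psi$ is positive, non-decreasing, convex and of class $C^1$ on $[u_c,1]$. Moreover, $w\psi''$ is bounded by \eqref{eq_psi}.

The gradient of $\Psi=\psi(u)$ is continuous and vanishes on $\{u=u_c\}$. Away from this set it is locally Lipschitz, with
\[
\Hess\Psi=\psi''(u)\,\di u\otimes\di u+\psi'(u)\Hess u .
\]
This tensor is bounded because $W\le w(u)$. Hence $\Psi\in C^{1,1}$, and
\[
\tilde g=\Psi^{\frac4{n-2}}g
\]
is a complete $C^{1,1}$ metric. Its scalar curvature satisfies $\Psi^{\frac{n+2}{n-2}}\tilde S=2\rho\Psi-2k\Delta\Psi$. By \eqref{eq_psi} and Lemma \ref{lem_basic}(iii), almost everywhere
\begin{equation}\label{eq_scal}
\Psi^{\frac{n+2}{n-2}}\tilde S=
\begin{cases}
2k\,\psi''(u)\big(w(u)-W\big)&\text{on }\{u>t_0\},\\[0.1cm]
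2\rho\Psi&\text{on }\{u<t_0\}.
\end{cases}
\end{equation}
Thus $\tilde S\ge0$.

Outside of $\overline\Omega$ we have $\Psi=(1+u)/2$, so $\tilde g$ is smooth and scalar flat there, and \eqref{eq_af} gives $\tilde g_{ij}=\delta_{ij}+o_2(|x|^{2-n})$. By Lemma \ref{lem_pmt}(ii), we can identify $(M,\tilde g)$ with Euclidean space. In particular $\tilde S=0$, and \eqref{eq_scal} forces $t_0=u_c$.

\medskip
\noindent\textbf{Step 2}: the lapse is radial.

We work on $\{u>u_c\}$, where \eqref{eq_range} now holds, and write $\equiv$ for equality almost everywhere up to a multiple of the metric. By \eqref{eq_fluid}, $\Ric\equiv u^{-1}\Hess u$. The formulas for a conformal change then give
\begin{align*}
0=\Ric_{\tilde g}&\equiv\Big(\frac1u-2y\Big)\Hess u+\Big(\frac{4y^2}{n-2}-2y'\Big)\di u\otimes\di u,\\
\Hess_{\tilde g}u&\equiv\Hess u-\frac{4y}{n-2}\,\di u\otimes\di u,
\end{align*}
with $y$ and $y'$ evaluated at $u$. Since $2y<1/u$, we obtain
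\[
\Hess_{\tilde g}u+\beta(u)\,\di u\otimes\di u\equiv0
\]
for a locally bounded function $\beta$ on $(u_c,1)$. Choose $\Phi$ with $\Phi'>0$ and $\Phi''=\beta\Phi'$. Then the Euclidean Hessian of $\Phi(u)$ is pure trace. As $\{u>u_c\}$ is connected, it follows that
\[
\Phi(u)=a|x|^2+\langle b,x\rangle+d
\]
there, for some constants $a,d\in\R$ and $b\in\R^n$.

The set $\{u>u_c\}$ is dense, so $\Phi$ has a finite limit at $u_c$ and the identity holds on all of $\R^n$. Its left-hand side is non-constant and attains a minimum, hence $a>0$. After a translation, $u$ is a strictly increasing function of $|x|$, and $g=\psi(u)^{-4/(n-2)}\tilde g$ has the stated form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro_const}]
By Theorem \ref{thm_main}, $g=\di s^2+r(s)^2g_{\mathbb S^{n-1}}$ and $u=u(s)$. Here $h=H|\nabla u|$, and the inequality $D\le0$ gives $h>0$. Thus $\dot r>0$.

The equation $S=2\rho$ reads
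\[
\frac{\di}{\di s}\big(r^{n-2}(1-\dot r^2)\big)=\frac{2\rho}{n-1}\,r^{n-1}\dot r .
\]
Hence $\dot r^2=1-\frac{2\rho}{n(n-1)}r^2$ in $\Omega$, and $\dot r^2=1-2m\,r^{2-n}$ outside. Outside, the equation $Q(\partial_s,\partial_s)=0$ gives $u=\dot r$. Inside, $\Ric$ is pure trace, hence so is $\Hess u$, and $u$ is an affine function of $\dot r$. The conditions $u=u_s=\dot r$ and $p=0$ on $\Sigma$ determine it:
\[
u=\frac n2\,u_s-\frac{n-2}2\,\dot r\qquad\text{in }\Omega .
\]
At the centre $\dot r=1$ and $u>0$, so $u_s>\frac{n-2}n$. Therefore $2mR^{2-n}=1-u_s^2<4(n-1)/n^2$.
\end{proof}

\begin{remark}\label{rem_limit}
Some condition like \eqref{eq_stiff} is necessary for this proof. For a spherical star, the factor $\psi$ that makes $\tilde g$ flat is regular at the centre, where $w=0$, so $Z(u_c)=G(u_c)$. If \eqref{eq_stiff} fails at the centre, then $G'(u_c)>0$, and by \eqref{eq_Z} the function $\psi$ cannot be convex near $u_c$. The sign in \eqref{eq_scal} would then require a lower bound for $|\nabla u|$ on the level sets, which our method does not provide.
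\end{remark}

\section{A Buchdahl-type inequality without symmetry}

\begin{proof}[Proof of Theorem \ref{thm_buch}]
Set $\mu=\Delta u$ and $\alpha=\frac\theta{n-2}$. By \eqref{eq_general} and the bounds on $P$, the function $\mu$ is non-negative, is supported in $K$, and satisfies
\[
S\ge\frac{k}{1+\alpha}\,\frac\mu u .
\]
By \eqref{eq_af} and integration by parts,
\[
\mathcal M:=\int_M\mu=(n-2)\omega_{n-1}m,\qquad \int_M|\nabla u|^2=\int_M(1-u)\mu .
\]
Let $\chi-1\in\Lip_c(M)$, so that $\int_M\langle\nabla\chi,\nabla u\rangle=\int_M(1-\chi)\mu$. Completing squares, we have the pointwise bounds
\[
|\nabla\chi|^2\ge\langle\nabla\chi,\nabla u\rangle-\frac14|\nabla u|^2,\qquad S\chi^2-2k\chi\mu\ge-k(1+\alpha)\,u\mu .
\]
Therefore
\[
\int_M\big(2k|\nabla\chi|^2+S\chi^2\big)\ge2k\mathcal M-\frac k2\int_M(1-u)\mu-k(1+\alpha)\int_Mu\mu .
\]
By Lemma \ref{lem_pmt}(i), the infimum of the left-hand side is at most $k\mathcal M$. This yields $(1+2\alpha)\int_Mu\mu\ge\mathcal M$, that is,
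\[
\int_M|\nabla u|^2\le\frac{2\alpha}{1+2\alpha}\,\mathcal M .
\]
Finally, if $\varphi\in\Lip_c(M)$ equals $1$ on $K$, then
\[
\mathcal M^2=\Big(\int_M\varphi\,\Delta u\Big)^2\le\int_M|\nabla\varphi|^2\int_M|\nabla u|^2\le\frac{2\alpha}{1+2\alpha}\,\mathcal M\int_M|\nabla\varphi|^2 .
\]
Taking the infimum over $\varphi$ concludes the proof.
\end{proof}

\end{document}
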